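# A short proof of the Goren–Kassaei equidistribution theorem in supersingular discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goren and Kassaei proved that random compositions of the branches of a Hecke correspondence returning to a supersingular residue disc equidistribute every CM point of discriminant prime to $p$. The limit is the unique stationary measure on the $\mathbb Q_{p^2}$-points of the disc. We give a short proof that uses no period map, strong approximation theorem, analytic number theory, class field theory or theory of random matrix products.

## 1. The theorem

Let $p$ be a prime. Let $N\ge1$ and $\ell\ge2$ be coprime integers, both prime to $p$. Put $k=\overline{\mathbb F}_p$, $q=p^2$ and $W=W(\mathbb F_q)$. Fix a supersingular elliptic curve $E/k$ and a point $P\in E$ of order $N$. Write
$$\mathcal O=\operatorname{End}(E),\qquad \mathcal O_p=\mathcal O\otimes\mathbb Z_p,\qquad G=\mathcal O_p^\times,\qquad G^1=\{g\in G:\operatorname{Nm}(g)=1\},$$
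where $\operatorname{Nm}$ is the reduced norm.

The lifts of $(E,P)$ form the disc $D=\{x\in\mathbb C_p:|x|<1\}$, in the Lubin–Tate coordinate recalled in §2. The residue disc in $X_1(N)$ is $D/\operatorname{Aut}(E,P)$, which is $D$ itself when $N\ge4$. The group $G$ acts on $D$, and $\mathbb Z_p^\times$ acts trivially. Put
$$J=pW\subset D,\qquad \mathscr H=\{\gamma\in\mathcal O:\ \deg\gamma\text{ is a power of }\ell,\ \gamma P=P\}.$$
These are $J(\mathbb Q_q)$ and $\mathscr H_N^+$ in [GK]. The monoid $\mathscr H$ gives the branches of the iterates of $T_\ell$ that return to $D$. Its closure $H$ in $G$ is a group, being a closed submonoid of a profinite group.

For $x\in D$, let $\nu_x$ be the image of the Haar probability measure of $H$ under $h\mapsto hx$. Call a Borel probability measure $\mu$ on $H$ *generating* if its support generates a dense subgroup of $H/(H\cap\mathbb Z_p^\times)$. A probability measure $\nu$ on $D$ is *stationary* if $\mu*\nu=\nu$. It is *ergodic* if it is extremal among stationary probability measures.

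**Theorem.** *Let $\mu$ be generating.*

**(a)** *$H=\{g\in G:\operatorname{Nm}(g)\in\overline{\ell^{\mathbb Z}}\}$. In particular, $H$ does not depend on $N$ or $P$.*

**(b)** *$J$ is a single $H$-orbit. It contains every CM point of $D$ whose discriminant is prime to $p$.*

**(c)** *For every $x\in D$ and $\mu^{\otimes\mathbb N}$-almost every sequence $(g_j)$, we have the weak limits*
$$\lim_{n\to\infty}\frac1{n+1}\sum_{j=0}^n\mu^{*j}*\delta_x\;=\;\lim_{n\to\infty}\frac1n\sum_{j=1}^n\delta_{g_j\cdots g_1x}\;=\;\nu_x .$$

**(d)** *Every stationary probability measure is $H$-invariant, and the ergodic ones are exactly the $\nu_x$. The measure $\nu_x$ depends continuously on $x$. It has support $Hx=\overline{\mathscr Hx}$ and is the only stationary probability measure on that set.*

**(e)** *For $x\in J$, the measure $\nu_x$ is the additive Haar probability measure of $pW$.*

### Previous results

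The main theorem of Goren and Kassaei [GK, Corollary 5.10.4 and Theorems 5.10.5–5.10.7] concerns an odd prime $\ell$ and the uniform measure on a finite generating set. It says that $J$ carries a unique stationary probability measure, that this measure has full support, and that both averages in (c) converge to it for CM points of discriminant prime to $p$. They also determine $H$ up to scalars, and exactly when $N=1$ [GK, §5.5].

For $N=1$, Herrero, Menares and Rivera-Letelier [HMR2, Theorem D] allow composite $\ell$, general $\mu$ and any starting point, and identify the limit as a homogeneous measure. They work on the image of $D$ under the period map. Their proof uses Benoist–Quint [BQ] and their results on partial Hecke orbits [HMR1]. They refer to [GK] for the closure of $\mathscr H$.

The inclusion $G^1\subset H$ is also a case of the Eichler–Kneser strong approximation theorem [Vo, Ch. 28]. Behrens and Lawson [BL] proved it for $N=1$ using the cohomology of pro-$p$ groups. We use none of these results.

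### What is new

The contribution is the proof. It replaces each of the four substantial steps of [GK] by a direct argument.

| Step | In [GK] | Here |
|---|---|---|
| Closure of $\mathscr H$ | Sardari's theorem on quadratic forms [Sa], strong approximation, the integral Hasse principle | One divisor on a modular curve and the Chinese remainder theorem |
| Transitivity on $J$ | The Gross–Hopkins period map | Lubin and Tate's power series lemma |
| CM points lie in $J$ | Complex multiplication and class field theory | Comparison of one coefficient |
| Limit theorems | Zariski density and Benoist–Quint | Finite Markov chains |

The key step, which to my knowledge is new, is Proposition 2. It deduces $p$-adic density from connectedness at levels *prime to $p$*, by comparing two endomorphisms $ab$ and $a\bar b$. The other steps adapt known ideas, credited where they occur. All primes $p$ and all levels $N$ are treated at once.

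## 2. Background

We use the following standard facts. The first two are already needed to state the theorem.

**(F1) Supersingular curves** ([Vo, Chs. 13 and 42], [GH]). There are finitely many supersingular curves over $k$. The ring $\mathcal O_p$ is the endomorphism ring of the formal group $\widehat E$, and is the maximal order of the quaternion division algebra over $\mathbb Q_p$. On $\mathcal O$, conjugation $a\mapsto\bar a$ is the dual isogeny, and $\operatorname{Nm}(a)=a\bar a=\deg a$.

Over $k$ we identify $\widehat E$ with the Honda formal group law $\overline F/\mathbb F_q$, for which $[p](X)=X^q$. All its endomorphisms are defined over $\mathbb F_q$. Taking the linear coefficient gives the residue map $\rho:\mathcal O_p\twoheadrightarrow\mathbb F_q$. We have $\rho(\bar a)=\rho(a)^p$, and $a\in G$ if and only if $\rho(a)\neq0$.

**(F2) The disc** ([LT2], [GH]). There is a formal group law $F_u$ over $W[[u]]$ which is the universal deformation of $\overline F$ and satisfies
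$$[p]_u(X)\equiv uX^p\pmod{(p,X^{p+1})}.\tag{1}$$
An element $g\in G$ acts by $gx=\theta_g(x)$, for a series $\theta_g\in(p,u)\subset W[[u]]$. If $x,y$ lie in the maximal ideal of a complete noetherian local $W$-algebra of residue characteristic $p$, then
$$gx=y\iff g\text{ lifts to an isomorphism }F_x\to F_y.\tag{2}$$

By the Serre–Tate theorem [Ka], lifts of $\widehat E$ correspond to lifts $E_x$ of $E$, and $P$ lifts uniquely. The Hecke branch attached to $\gamma\in\mathscr H$ divides $E_x$ by the lift of $\ker\gamma$. The quotient map is an isomorphism on formal groups and lifts $\gamma$. So by (2) the branch is $x\mapsto\gamma x$.

**(F3) The Lubin–Tate lemma** ([LT1, Lemma 1]). Let $f_1,f_2\in W[[X]]$ both be congruent to $pX$ modulo $X^2$ and to $X^q$ modulo $p$. For each linear form $\Lambda(X_1,\dots,X_r)$ over $W$, there is a unique series $\phi=\Lambda+(\text{higher terms})$ over $W$ with
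$$f_2(\phi(X_1,\dots,X_r))=\phi(f_1(X_1),\dots,f_1(X_r)).$$
One proves this by solving for $\phi$ degree by degree.

**(F4) Modular curves** ([KM]). For $M\ge5$ prime to $p$, elliptic curves with a point of order $M$ are classified by a smooth connected curve $Y_1(M)$ over $k$. We also use the Tate curve $\mathbb G_m/t^{\mathbb Z}$ over $k((t))$.

**(F5) Finite Markov chains** ([No, Theorem 1.10.2]). An irreducible Markov chain on a finite set has a unique stationary distribution. From any starting state, the frequencies of visits converge to it almost surely.

## 3. The closure of $\mathscr H$

The first lemma is known. Its proof follows the method of Krishnamoorthy [Kr] and Bellaïche [Be]: two finite invariant sets of an étale correspondence give rise to an invariant function.

**Lemma 1.** *Let $L\ge2$ and $M\ge1$ be coprime integers, both prime to $p$. Let $(A,Q)$ and $(A',Q')$ be supersingular curves over $k$ with points of order $M$. Then some isogeny $A\to A'$ of degree a power of $L$ sends $Q$ to $Q'$.*

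*Proof.* After adding to $Q$ and $Q'$ points of a common large prime order, we may assume $M\ge5$. Put $Y=Y_1(M)$. The existence of an isogeny as in the statement is an equivalence relation on $Y(k)$. For symmetry, multiply the dual isogeny by a suitable power of $L$.

Suppose that $S\ne S'$ are two classes of supersingular points. Both are finite. The divisor $|S'|\,S-|S|\,S'$ has degree zero on the smooth completion of $Y$. Every $k$-point of the Jacobian is defined over a finite field, and hence is torsion. So a positive multiple of this divisor is the divisor of a function $f$, which is not constant.

Let $Z$ classify triples $(A,Q,C)$ with $C\subset A$ cyclic of order $L$. The maps $\pi_1,\pi_2:Z\to Y$ sending a triple to $(A,Q)$ and to $(A/C,Q\bmod C)$ are finite étale. Since $\pi_1(z)$ and $\pi_2(z)$ are always equivalent, we have $\pi_1^{-1}S=\pi_2^{-1}S$, and likewise for $S'$. Also, $f$ has no zero or pole at the cusps. Thus $f\circ\pi_1$ and $f\circ\pi_2$ have the same divisor on the smooth completion of $Z$, and their ratio is constant on each component.

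Let $\zeta\in k^\times$ have order $M$. The Tate curve has nonconstant $j$-invariant, so evaluation at $(\mathbb G_m/t^{\mathbb Z},\zeta)$ embeds $k(Y)$ in $k((t))$. Write $f(t)$ for the image of $f$. Evaluating the ratio at the triple $(\mathbb G_m/t^{L\mathbb Z},\zeta,\langle t\rangle)$ gives
$$f(t^L)=c\,f(t)\qquad\text{for some }c\in k^\times .$$
The set $I\subset\mathbb Z$ of exponents occurring in $f(t)$ therefore satisfies $LI=I$. Hence $I\subset\{0\}$ and $f$ is constant, a contradiction. ∎

**Proposition 2.** *$G^1\subset H$.*

*Proof.* The subgroup $\{g\in G^1:\rho(g)\in\mathbb F_p\}$ is proper, since it omits $z^{-1}\bar z$ when $\rho(z)$ generates $\mathbb F_q^\times$. The complement of a proper subgroup generates the group. So it suffices to treat $g\in G^1$ with $\rho(g)\notin\mathbb F_p$. Then $c=1+\bar g$ is a unit and $cg=\bar c$, that is,
$$g=c^{-1}\bar c .$$

Fix $n\ge1$. By the Chinese remainder theorem, choose first $a\in\mathcal O$ and then $b\in\mathcal O$ with
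$$\begin{aligned}a&\equiv c^{-1}\pmod{p^n},&\qquad a&\equiv1\pmod{N\ell},\\ b&\equiv c\pmod{p^n},&\qquad b&\equiv1\pmod{N\ell\deg a}.\end{aligned}$$
The second choice is possible because $p\nmid\deg a$. Then
$$ab\equiv1,\qquad a\bar b\equiv g\pmod{p^n}.\tag{3}$$
Both $ab$ and $a\bar b$ fix $P$. They have the same degree, which is prime to $pN\ell$.

They are also divisible in $\mathcal O$ by the same integers. Indeed, $\deg a$ and $\deg b$ are coprime, so for each prime $r$ one of $a,b$ is a unit in $\mathcal O\otimes\mathbb Z_r$. If $b$ is a unit, both products are divisible by the same powers of $r$ as $a$. If $a$ is a unit, both are divisible by the same powers of $r$ as $b$.

Write $ab=d\alpha$ and $a\bar b=d\beta$, with $\alpha,\beta\in\mathcal O$ and the integer $d$ maximal. Then $\alpha$ and $\beta$ are separable, with cyclic kernels $\langle Q\rangle$ and $\langle Q'\rangle$ of the same order $m$, prime to $pN\ell$. Lemma 1, with $L=\ell$ and $M=Nm$, gives $\gamma\in\mathcal O$ of degree a power of $\ell$ with $\gamma(P+Q)=P+Q'$. Since $N$ and $m$ are coprime, $\gamma P=P$ and $\gamma Q=Q'$.

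Thus $\gamma\in\mathscr H$, and $\beta\gamma$ kills $\ker\alpha$. So $\beta\gamma=\gamma'\alpha$ for some $\gamma'\in\mathcal O$, and multiplying by $d$ gives
$$a\bar b\,\gamma=\gamma'\,ab.\tag{4}$$
Taking degrees in (4) gives $\deg\gamma'=\deg\gamma$. Evaluating (4) at $P$ gives $\gamma'P=P$. Hence $\gamma'\in\mathscr H$. By (3) and (4),
$$g\equiv\gamma'\gamma^{-1}\pmod{p^n}.$$
As $n$ is arbitrary and $H$ is a closed subgroup, $g\in H$. ∎

**Proof of (a).** Clearly $\operatorname{Nm}(H)\subset\overline{\ell^{\mathbb Z}}$. By Proposition 2, it remains to show that the compact group $\operatorname{Nm}(H)$ contains $\ell$.

Take any isogeny $\psi:E\to E'$ of degree $\ell$. Given $n$, let $L>1$ be a power of $\ell$ with $L\equiv1\pmod{p^n}$. Lemma 1 gives an isogeny $\psi':(E',\psi P)\to(E,P)$ of degree a power of $L$. Then $\psi'\psi\in\mathscr H$ has norm congruent to $\ell$ modulo $p^n$. ∎

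## 4. The orbit $J$

The next two lemmas belong to the theory of canonical lifts of Lubin–Tate [LT1] and Gross [Gr]. We prove them directly.

**Lemma 3.** *$G$ preserves $J$, and $G^1$ acts transitively on it.*

*Proof.* The first claim holds because $\theta_g\in(p,u)$. For $x\in J$, the law $F_x$ is defined over $W$ and reduces to $\overline F$ modulo $p$. So $[p]_x$ satisfies the hypotheses of (F3).

Let $x,y\in J$ and $a\in W$. By (F3) there is a unique series $\phi_a=aX+\cdots$ with $[p]_y\circ\phi_a=\phi_a\circ[p]_x$. Uniqueness in two variables gives
$$\phi_a(F_x(X,Y))=F_y(\phi_a(X),\phi_a(Y)).$$
Thus $\phi_1$ is an isomorphism $F_x\to F_y$. By (2), its reduction $g\in G$ satisfies $gx=y$.

To correct the norm of $g$, apply the same construction to the pair $(x,x)$. By uniqueness, $a\mapsto\phi_a$ is then a ring homomorphism $W\to\operatorname{End}(F_x)$. Its reduction is an embedding $\iota:W\to\mathcal O_p$, and $\iota(W^\times)$ fixes $x$. On $\iota(W)$ the reduced norm is the norm of the unramified extension $W/\mathbb Z_p$, which is surjective on units. So $g\,\iota(a)\in G^1$ for some $a\in W^\times$, and this element also sends $x$ to $y$. ∎

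**Lemma 4.** *If $g\in G$ and $\rho(g)\notin\mathbb F_p$, then $g$ has exactly one fixed point in $D$, and that point lies in $J$.*

*Proof.* By (2), $g$ lifts to an isomorphism $\phi=aX+\cdots$ from $F_u$ to $F_{\theta_g(u)}$. Here $a\in W[[u]]^\times$ has residue $\rho(g)$. Compare the coefficients of $X^p$ in $\phi\circ[p]_u=[p]_{\theta_g(u)}\circ\phi$. By (1) we get $au\equiv a^p\theta_g(u)\pmod p$, and therefore
$$\theta_g(u)-u\equiv(\rho(g)^{1-p}-1)\,u\pmod{(p,u^2)}.$$
The coefficient on the right is nonzero. By Weierstrass preparation, $\theta_g(u)-u$ is a unit of $W[[u]]$ times $u-x_0$, for some $x_0\in pW$. ∎

**Proof of (b).** By Proposition 2 and Lemma 3, $J$ is an $H$-orbit.

Let $x\in D$ be a CM point with $\operatorname{End}(E_x)=\mathbb Z[\alpha]$ of discriminant prime to $p$. Regard $\alpha$ as an element of $\mathcal O$ by reduction. The discriminant is $(\alpha-\bar\alpha)^2$, so $\rho(\alpha)\ne\rho(\bar\alpha)=\rho(\alpha)^p$. Hence $\rho(\alpha)\notin\mathbb F_p$, and in particular $\alpha\in G$.

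The curve $E_x$ and its endomorphisms are defined over a finite extension of $W(k)$. Over that ring $\alpha$ lifts to an automorphism of $F_x$, so $\alpha x=x$ by (2). Lemma 4 gives $x\in J$. ∎

## 5. The random walk

**Lemma 5.** *$G$ acts on $D$ continuously and by isometries.*

*Proof.* Since $\theta_g$ has integral coefficients, $|gx-gy|\le|x-y|$. Applying this to $g^{-1}$ gives equality.

Continuity follows from Drinfeld's rigidity argument (see [Ka, §1.1]). Let $F$ be $F_u$ over the ring $R=W[[u]]/(p,u)^{n+1}$, where $n\ge1$, and let $\mathfrak m$ be the maximal ideal of $R$. Lift $b\in\mathcal O_p$ to any series $\tilde b\in XR[[X]]$. The series $\tilde b(X+_FY)-_F\tilde b(X)-_F\tilde b(Y)$ has coefficients in $\mathfrak m$. For $i\ge1$, the map $[p]$ takes series with coefficients in $\mathfrak m^i$ to series with coefficients in $\mathfrak m^{i+1}$. So $[p^n]\circ\tilde b$ is an endomorphism of $F$, and $g=1+p^nb$ lifts to an automorphism of $F$.

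By (2), $\theta_g(u)\equiv u$ modulo $(p,u)^{n+1}$. Hence $|gx-x|\le\max(|p|,|x|)^{n+1}$ for all $g\in1+p^n\mathcal O_p$ and $x\in D$. ∎

What remains is an elementary case of the limit theorems of Kawada–Itô [KI] and Breiman [Br]. Isometries of an ultrametric space permute its balls, so everything reduces to finite sets.

**Proof of (c).** Fix $\varepsilon>0$. The compact set $Hx$ is partitioned into a finite set $\mathcal B$ of balls of radius $\varepsilon$. The group $H$ permutes $\mathcal B$ transitively, so the invariant measure $\nu_x$ gives each ball mass $1/|\mathcal B|$.

The homomorphism $H\to\operatorname{Sym}(\mathcal B)$ is continuous and trivial on scalars. Since $\mu$ is generating, the permutations of positive $\mu$-probability generate its image as a group. The image is finite, so they also generate it as a monoid. The ball containing $g_j\cdots g_1x$ therefore follows an irreducible Markov chain on $\mathcal B$. The transition matrix is an average of permutation matrices, so the uniform distribution is stationary. By (F5), almost surely,
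$$\frac1n\,\#\{1\le j\le n:\ g_j\cdots g_1x\in B\}\longrightarrow\frac1{|\mathcal B|}=\nu_x(B)\qquad\text{for all }B\in\mathcal B .$$

Almost surely this holds for $\varepsilon=1,\frac12,\frac13,\dots$ simultaneously. Every continuous function on $Hx$ is a uniform limit of functions constant on the balls of these partitions. This gives the second limit in (c). Taking expectations gives the first. ∎

**Proof of (d).** Since $H$ is compact and acts continuously, $\operatorname{supp}\nu_x=Hx=\overline{\mathscr Hx}$. For bounded continuous $f$, the function $x\mapsto\nu_x(f)=\int_Hf(hx)\,dh$ is constant on orbits. It is continuous by dominated convergence.

Let $\nu$ be stationary. Integrating the first limit in (c) against $\nu$ gives
$$\nu=\int\nu_x\,d\nu(x).$$
So $\nu$ is $H$-invariant, and $\nu=\nu_x$ if $\nu$ is carried by $Hx$. In particular $\nu_x$ is extremal.

Suppose instead that the support of $\nu$ contains points $x,y$ in different orbits. Take $0<\varepsilon<\operatorname{dist}(y,Hx)$. The $\varepsilon$-neighbourhood of $Hx$ is open, closed and $H$-invariant, and has measure strictly between $0$ and $1$. Restricting $\nu$ to this set and to its complement shows that $\nu$ is not extremal. ∎

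**Proof of (e).** By (b) and Lemma 5, $H$ permutes the cosets of $p^nW$ in $pW$ transitively. So $\nu_x$ gives them equal mass, for every $n\ge1$. ∎

This completes the proof of the Theorem.

## 6. The statements of Goren and Kassaei

**The main theorem.** Let $\gamma_1,\dots,\gamma_s\in\mathscr H$ generate $\mathscr H$ modulo scalars. The uniform measure $\mu$ on the $\gamma_i$ is generating, and so is the uniform measure on the $\gamma_i^{-1}$. Let $\lambda$ be the Haar probability measure of $J=pW$.

By (b), (d) and (e), $\lambda$ is the unique stationary and the unique $H$-invariant probability measure on $J$. It is ergodic and has full support. For a CM point $x\in D$ of discriminant prime to $p$, parts (b) and (c) give, for almost all sequences $(i_j)$,
$$\lambda=\lim_{n\to\infty}\frac1{n+1}\sum_{j=0}^n\mu^{*j}*\delta_x=\lim_{n\to\infty}\frac1n\sum_{j=1}^n\delta_{\gamma_{i_j}^{-1}\cdots\gamma_{i_1}^{-1}x}.$$
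This is [GK, Theorem 5.10.7], with the summation index misprinted there corrected. The limit does not depend on $x$, $N$, $\ell$ or the generators.

**The generators.** For completeness we recall the argument of [GK] showing that their finite set generates. Let $v$ be the number of supersingular pairs of level $N$, and let $e$ be the order of $\ell$ modulo $N$. By Lemma 1, each pair $z$ is reached from $(E,P)$ by a chain of isogenies of degree $\ell$. A shortest chain gives $\omega_z:(E,P)\to z$ of degree at most $\ell^{v-1}$, and we take $\omega_{(E,P)}=1$. For some $0\le i<e$, the multiple $\eta_z=\ell^i\widehat{\omega}_z$ of the dual isogeny maps $z$ to $(E,P)$.

Factor $\gamma\in\mathscr H$ of degree greater than $1$ into steps $\psi:z\to z'$ of degree $\ell$. Up to a scalar, $\gamma$ is the product of the elements $\eta_{z'}\psi\,\omega_z\in\mathscr H$. So the finitely many elements of $\mathscr H$ of degree at most $\ell^{2e+2v-3}$ generate it modulo scalars.

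**The versions on $\mathbb P^1$.** Statements 5.10.3–5.10.6 of [GK] are phrased on the disc $U=\{w:|w|\le|p|^{1/2}\}$. There $G$ acts by
$$w\mapsto\frac{aw+pb^\sigma}{bw+a^\sigma},\qquad a\in W^\times,\ b\in W,$$
where $\sigma$ is the Frobenius of $W$. The denominator and the determinant are units, so this action is isometric. Our proofs of (c) and (d) use only that $H$ acts continuously and isometrically on a separable ultrametric space, with scalars acting trivially. They therefore apply to $U$ verbatim.

The orbit of $0\in U$ under $G$ is visibly $pW$, and the stabilizer $\{b=0\}$ contains elements of every unit norm. So Proposition 2 makes $pW\subset U$ a single $H$-orbit as well.

**The ordinary case.** The formula of [GK, Theorem 4.1.2] for ordinary discs is a direct consequence of Serre–Tate theory, and we claim nothing new for it. Let $\langle\ ,\ \rangle_x$ be the Serre–Tate pairing of a lift $x$. Put $1+t(x)=\langle\xi,\xi\rangle_x$, for a basis $\xi$ of the $p$-adic Tate module. An endomorphism $f$ of degree prime to $p$ lifts to $E_x\to E_{fx}$. By [Ka, Theorem 2.1], this means $\langle f\xi,\xi\rangle_{fx}=\langle\xi,\bar f\xi\rangle_x$. That is their formula $1+t(fx)=(1+t(x))^{\bar f/f}$.

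## References

- [BL] M. Behrens, T. Lawson, *Isogenies of elliptic curves and the Morava stabilizer group*, J. Pure Appl. Algebra 207 (2006); arXiv:math/0508079.
- [Be] J. Bellaïche, *On self-correspondences on curves*, arXiv:2004.09689.
- [BQ] Y. Benoist, J.-F. Quint, *Random walks on projective spaces*, Compos. Math. 150 (2014).
- [Br] L. Breiman, *The strong law of large numbers for a class of Markov chains*, Ann. Math. Statist. 31 (1960).
- [GK] E. Z. Goren, P. L. Kassaei, *$p$-adic dynamics of Hecke operators on modular curves*, J. Théor. Nombres Bordeaux 33 (2021); arXiv:1711.00269.
- [Gr] B. H. Gross, *On canonical and quasi-canonical liftings*, Invent. Math. 84 (1986).
- [GH] B. H. Gross, M. J. Hopkins, *Equivariant vector bundles on the Lubin–Tate moduli space*, Contemp. Math. 158 (1994).
- [HMR1] S. Herrero, R. Menares, J. Rivera-Letelier, *$p$-adic distribution of CM points and Hecke orbits. II: Linnik equidistribution on the supersingular locus*, arXiv:2102.04865.
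- [HMR2] S. Herrero, R. Menares, J. Rivera-Letelier, *Statistical properties of Hecke correspondences*, arXiv:2607.21505.
- [Ka] N. M. Katz, *Serre–Tate local moduli*, in Surfaces algébriques, Lecture Notes in Math. 868 (1981).
- [KM] N. M. Katz, B. Mazur, *Arithmetic Moduli of Elliptic Curves*, Ann. of Math. Studies 108 (1985).
- [KI] Y. Kawada, K. Itô, *On the probability distribution on a compact group. I*, Proc. Phys.-Math. Soc. Japan 22 (1940).
- [Kr] R. Krishnamoorthy, *Correspondences without a core*, Algebra Number Theory 12 (2018); arXiv:1704.00335.
- [LT1] J. Lubin, J. Tate, *Formal complex multiplication in local fields*, Ann. of Math. 81 (1965).
- [LT2] J. Lubin, J. Tate, *Formal moduli for one-parameter formal Lie groups*, Bull. Soc. Math. France 94 (1966).
- [No] J. R. Norris, *Markov Chains*, Cambridge University Press (1997).
- [Sa] N. T. Sardari, *Optimal strong approximation for quadratic forms*, Duke Math. J. 168 (2019).
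- [Vo] J. Voight, *Quaternion Algebras*, Graduate Texts in Mathematics 288 (2021).
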